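\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\K}{{\mathbb K}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\level}{level}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\gl}{gh.len.}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\Ecat}{Ecat}
\DeclareMathOperator{\Mcat}{Mcat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[The range of duality on the levels]{The range of duality on the chain and cochain type levels and their exact values}
\author{Claude}
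\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kuribayashi proved a duality between the chain and cochain type levels of a map into a simply-connected space. We show that it holds for all maps into a space of finite type if and only if the fundamental group is a finite $p$-group, where $p$ is the characteristic of the field, and we extend it to nilpotent spaces and maps. One pair of dual levels is identified with the module L.-S. category plus one. The other is read off from an Eilenberg-Moore spectral sequence when the fibre satisfies Poincar\'e duality. For every compact connected Lie group $G$, the ghost length of $C^*(BG)$ over $C^*(BG^{\times n})$ is shown to be at least $(n-1)\log_2\dim H^*(G)$, with equality exactly when $H^*(BG)$ is a polynomial algebra.
\end{abstract}

\section{Introduction}

This article continues the study of levels of maps begun by Kuribayashi in \cite{K1,K2,K3}.

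The level, due to Avramov, Buchweitz, Iyengar and Miller \cite{ABIM}, measures how many extensions are needed to obtain one object of a triangulated category from another. A map $f:X\to B$ with homotopy fibre $F_f$ gives a module $C^*(X)$ over $C^*(B)$ and a module $C_*(F_f)$ over $C_*(\Omega B)$. Each can be compared with the free module or with the trivial one, so there are four levels. The main theorem of \cite{K3} states that they agree in pairs when $B$ is simply-connected and of finite type, and bounds them by the total Betti numbers of $X$ and $F_f$. We ask for which spaces this duality holds and what the common values are.

Theorem \ref{thm:main} answers the first question: duality holds for all maps into $B$ precisely when $\pi_1(B)$ is a finite $p$-group. Sufficiency is to be expected from Dwyer's convergence theorem for the Eilenberg-Moore spectral sequence \cite{Dw} and from the Morita theory of Dwyer, Greenlees and Iyengar \cite{DGI}, whose adjunction we use; see also Shamir \cite{Sh}. For necessity we realize by cells a telescope of the kind used by Bass \cite{Ba}. Theorem \ref{thm:nil} treats nilpotent spaces with infinite fundamental group. There the loop space chains cannot be recovered from the cochains, and yet the chain type level of a finite complex over $B$ can.

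As for the values, it is shown in \cite{K2} that the chain type level minus one is at least the E-category of Kahl \cite{Ka}. For a closed manifold $B$, Hanlon, Hicks and Lazarev \cite{HHL} place the generation time of $C_*(\Omega B)$ between the cup length and the L.-S. category; the lower bound is also due to Favero and Huang \cite{FH}. Theorem \ref{thm:cat} and Corollary \ref{cor:cat} replace these estimates by equalities. Theorem \ref{thm:PD} computes the cochain type level when the fibre satisfies Poincar\'e duality. It is modelled on the theorem of F\'elix, Halperin and Lemaire \cite{FHL} that the rational category of a Poincar\'e duality complex is its Toomer invariant.

The second main theorem of \cite{K3} bounds the ghost length of $C^*(BG)$ over $C^*(BG^{\times n})$ from below by $n-1$ when $H^*(BG)$ is polynomial. The exact level is obtained there when the generators have even degree. Theorem \ref{thm:ghost} gives a sharp bound for all compact connected Lie groups and all fields, and the polynomial hypothesis turns out to be the case of equality.

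\section{Results}

Let $\K$ be a field of characteristic $p\geq 0$; it is the coefficient field throughout. When $p=0$, a finite $p$-group means the trivial group. The source and target of a map $f:X\to B$ are connected CW complexes. A space is of \emph{finite type} if its cohomology is finite dimensional in each degree. We put
\[
R=C_*(\Omega B),\qquad A=C^*(B),\qquad \pi=\pi_1(B),
\]
and write $I$ for the augmentation ideal of $\K\pi$.

Let $\D(S)$ be the derived category of a DG algebra $S$. For an object $C$, let $\thick^n(C)$ consist of the retracts of objects having an $n$-step filtration whose layers are finite sums of shifts of $C$. Put $\thick(C)=\bigcup_n\thick^n(C)$ and
\[
\level^C_S M=\inf\{n \mid M\in\thick^n(C)\}.
\]
Thus $\level^S_SM$ is finite if and only if $M$ is compact. A \emph{ghost} is a morphism which is zero on homology. The \emph{ghost length} $\gl M$ is the supremum of the $n$ for which some composite of $n$ ghosts starting at $M$ is nonzero.

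The duality of \cite[Theorem 2.4]{K3} consists of the equalities
\begin{align}
\level^R_R C_*(F_f)&=\level^\K_A C^*(X), \tag{D1}\\
\level^A_A C^*(X)&=\level^\K_R C_*(F_f). \tag{D2}
\end{align}
They are proved there for simply-connected $B$ and spaces of finite type, together with the upper bounds $\dim H_*(X)$ for (D1) and $\dim H_*(F_f)$ for (D2). Our main theorem gives their exact range.

\begin{thm}\label{thm:main}
For a space $B$ of finite type the following are equivalent.
\begin{enumerate}
\item[(a)] $\pi_1(B)$ is a finite $p$-group.
\item[(b)] {\rm (D1)} holds for every $f:X\to B$ with $X$ of finite type.
\item[(c)] {\rm (D2)} holds for every such $f$.
\item[(d)] $\level^R_RC_*(F_f)\leq\dim H_*(X)$ for every such $f$.
\end{enumerate}
\end{thm}

For other fundamental groups the duality survives for large classes of maps.

\begin{defn}
A $\K\pi$-module is \emph{nilpotent} if a power of $I$ annihilates it. A map $f$ is \emph{$\K$-nilpotent} if every $H_i(F_f)$ is a nilpotent $\K\pi$-module. A space $B$ is \emph{admissible} if it is of finite type, $\pi$ is finitely generated and nilpotent, and each homology group $H_i(\widetilde B)$ of the universal cover is a nilpotent $\K\pi$-module.
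\end{defn}

For instance, nilpotent CW complexes with finite skeleta are admissible.

\begin{thm}\label{thm:nil}
{\rm (1)} Let $B$ be admissible. Then {\rm (D1)} holds in each of the following cases:
\begin{enumerate}
\item[(i)] its left-hand side is finite, as it is when $X$ is a finite complex;
\item[(ii)] $f$ is $\K$-nilpotent;
\item[(iii)] $X$ is admissible.
\end{enumerate}
In these cases the common value is finite if and only if $\dim H_*(X)<\infty$, and it is then at most the number of $i$ with $H_i(X)\neq0$.

{\rm (2)} Let $B$ be arbitrary, not necessarily of finite type. If $f$ is $\K$-nilpotent, then {\rm (D2)} holds. The common value is at most $\dim H_*(F_f)$, and is finite if and only if this dimension is. If $f$ is not $\K$-nilpotent, the right-hand side of {\rm (D2)} is infinite.
\end{thm}

The Appendix shows that (1) fails, even for finite $X$, if one drops the finite type condition, the nilpotence of $\pi$, or the nilpotence of the action. We do not classify the spaces $B$ for which (D1) holds for all finite complexes $X$.

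We turn to the values of the levels. Let $\K^{(s)}\to\K$ be the $s$-skeleton of the bar resolution of the trivial $R$-module. Following Kahl \cite{Ka}, but forgetting base points, we define $\Ecat f$ to be the least $s$ such that the augmentation $\e:C_*(F_f)\to\K$ factors through $\K^{(s)}\to\K$ in $\D(R)$. The L.-S. category is normalized so that $\cat f=0$ for a null-homotopic map.

\begin{thm}\label{thm:cat}
For every map $f:X\to B$ one has $\gl C_*(F_f)=\Ecat f\leq\cat f$. Whenever the chain type level is finite,
\[
\level^R_RC_*(F_f)=\Ecat f+1 .
\]
\end{thm}

Let $\Mcat$ denote the module category of Halperin and Lemaire \cite{HL}.

\begin{cor}\label{cor:cat}
{\rm (1)} If $X$ and $B$ are simply-connected of finite type and $\dim H_*(X)<\infty$, then both sides of {\rm (D1)} equal $\Mcat f+1$. In particular, for $\K=\Q$,
\[
\level^{C_*(\Omega X)}_{C_*(\Omega X)}\Q=\cat X_\Q+1 .
\]
{\rm (2)} If $B$ is a finite complex, the maximum of $\level^R_R N$ over compact $N$ is $\Ecat(\mathrm{id}_B)+1$.
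\end{cor}

The rational formula was obtained in \cite{K2} as an inequality, and as an equality for H-spaces.

For the other pair of levels, consider the Eilenberg-Moore spectral sequence of the homotopy pullback $X\times_BX$, with
\[
E_2^{-s,*}=\Tor_s^{H^*(B)}(H^*(X),H^*(X)).
\]
Let $e(f)$ be the supremum of the $s$ with $E_\infty^{-s,*}\neq0$.

\begin{thm}\label{thm:PD}
Suppose that $f$ is $\K$-nilpotent and that $H^*(F_f)$ is a Poincar\'e duality algebra of formal dimension $d$. Then both sides of {\rm (D2)} equal $e(f)+1$. Moreover, the column $E_\infty^{-e(f),*}$ is nonzero in total degree $d$.
\end{thm}

This applies to the diagonal map $\Delta_n:BG\to BG^{\times n}$.

\begin{thm}\label{thm:ghost}
Let $G$ be a compact connected Lie group and $n\geq2$. Put $r=\log_2\dim H^*(G)$, and let $g_n$ be the ghost length of $C^*(BG)$ in $\D(C^*(BG^{\times n}))$.
\begin{enumerate}
\item One has $g_n=e(\Delta_n)$, and the cochain type level of $\Delta_n$ is $g_n+1$.
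\item $(n-1)r\leq g_n\leq(n-1)g_2\leq(n-1)\dim G$.
\item If $H^*(BG)$ is a polynomial algebra, then $r$ is its number of generators and $g_n=(n-1)r$. Otherwise $g_n\geq(n-1)(\lfloor r\rfloor+1)$.
\end{enumerate}
\end{thm}

For $G=SO(3)$ and $\K=\F_2$, the level of $\Delta_2$ is thus $3$; the estimate in \cite{K3} allows $2$ or $3$. We have no closed formula for $g_n$ for all groups with non-polynomial cohomology. Example \ref{ex:spin} shows that $g_n=7(n-1)$ for $Spin(10)$ over $\F_2$.

Section 3 sets up the tools and proves Theorem \ref{thm:cat}. Theorems \ref{thm:main} and \ref{thm:nil} and Corollary \ref{cor:cat} are proved in Section 4, and Theorems \ref{thm:PD} and \ref{thm:ghost} in Section 5.

\section{Proof of Theorem \ref{thm:cat}}

We use the standard description of $R$-modules as local systems; see \cite{DGI} and, for the language, \cite{Lu}. Let $\LL(B)$ be the stable $\infty$-category of functors from $B$ to complexes of vector spaces, graded homologically. The stalk at the base point $b:*\to B$ identifies it with the category of left $R$-modules. Inversion of loops interchanges left and right modules, so the choice of side does not affect levels.

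Tensor products and duals $N^\vee$ are formed stalkwise over $\K$. The unit is the trivial module $\K_B$. Restriction $f^*$ has a left adjoint $f_!$ and a right adjoint $f_*$, and
\[
b_!\K=R,\qquad M_f:=f_!\K_X=C_*(F_f),\qquad f_*\K_X=M_f^\vee .
\]
The K\"unneth theorem gives $M_f\otimes M_g\simeq M_{f\times_Bg}$.

The functor $\Gamma=\RHom(\K_B,-)$ is lax symmetric monoidal, and $\Gamma\K_B$ is $A$ with its $E_\infty$-structure. So $\Gamma$ takes values in $A$-modules, and
\[
\Gamma(M_f^\vee)\simeq C^*(X),\qquad \Gamma(R^\vee)\simeq\K .
\]
Its left adjoint is $L=\K_B\otimes_A-$. Both functors preserve the unit. They therefore restrict to inverse symmetric monoidal equivalences between $\thick(\K_B)$ and $\thick(A)$.

The exact contravariant functor $\Phi(M)=\Gamma(M^\vee)=\RHom(M,\K_B)$ sends $R$, $\K_B$ and $M_f$ to $\K$, $A$ and $C^*(X)$. Exact functors do not raise levels. Hence, for every $f$,
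\begin{equation}\label{eq:easy}
\level^R_RM_f\geq\level^\K_AC^*(X),\qquad
\level^\K_RM_f\geq\level^A_AC^*(X).
\end{equation}

Call a module over an augmented DG algebra $S$ \emph{free} if it is a sum, possibly infinite, of shifts of $S$. Let $M^{(s)}\to M$ be the $s$-skeleton of the normalized bar resolution of $M$. It has a filtration with $s+1$ free layers. Since the bar resolution of $H(M)$ is exact, the maps $M/M^{(s-1)}\to M/M^{(s)}$ between cofibres are ghosts; here $M^{(-1)}=0$. Thus $M\to M/M^{(s)}$ is a composite of $s+1$ ghosts. The next lemma is well known; see \cite{Ch} and \cite[Proposition 3.12]{MZ}.

\begin{lem}\label{lem:ghost}
The following are equivalent:
\begin{enumerate}
\item[(a)] $\gl M\leq s$;
\item[(b)] $M^{(s)}\to M$ has a section;
\item[(c)] $M$ is a retract of a module filtered with $s+1$ free layers.
\end{enumerate}
For compact $M$ they are also equivalent to $\level^S_SM\leq s+1$.
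\end{lem}

\begin{proof}
The preceding remarks give (a)$\Rightarrow$(b)$\Rightarrow$(c). A ghost out of a free module is zero, so (c)$\Rightarrow$(a) follows by induction on the number of layers. For compact $M$ the layers in (c) can be taken to be finite sums, by \cite[Proposition 2.2.4]{BV}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cat}]
If $\gl M_f\leq s$, then $M_f\xrightarrow{\e}\K_B\to\K_B/\K^{(s)}$ vanishes, being a composite of $s+1$ ghosts. Hence $\Ecat f\leq s$.

Conversely, suppose that $\e$ factors through $\K^{(s)}$. The diagonal $X\to X\times_BX$ induces $\delta:M_f\to M_f\otimes M_f$ with $(1\otimes\e)\delta=\mathrm{id}$. So $M_f$ is a retract of $M_f\otimes\K^{(s)}$. By the projection formula $N\otimes b_!V\simeq b_!(b^*N\otimes V)$, the tensor product of any module with a free module is free. Thus $M_f\otimes\K^{(s)}$ is filtered with $s+1$ free layers. Lemma \ref{lem:ghost} gives $\gl M_f\leq s$, and also the assertion on the level.

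Finally, let $U_0,\dots,U_s$ be an open cover of $X$ with each $f|U_i$ null-homotopic. The Mayer-Vietoris filtration of $M_f$ has $s+1$ layers. Each is a sum of shifts of modules $(f|U)_!\K\simeq b_!C_*(U)$, where $U$ is an intersection of some of the $U_i$. These modules are free, so $\gl M_f\leq s$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:nil}}

Call a $\K\pi$-module \emph{unipotent} if it is nilpotent and finite dimensional, and \emph{torsion} if it is a union of unipotent submodules. Postnikov filtrations and composition series show that $\thick(\K_B)$ consists of the $N$ whose total homology is unipotent. They also show that $\level^\K_RN\leq\dim H_*(N)$ for such $N$.

\begin{lem}\label{lem:betti}
If $N\in\D(A)$ has finite dimensional cohomology concentrated in $m$ degrees, then $\level^\K_AN\leq m$.
\end{lem}

\begin{proof}
Let $H^i(N)$ be the lowest nonzero group. The bar construction filters the cofibre of $N\to N\otimes_A\K$ with layers $N\otimes(\Sigma\overline A)^{\otimes s}$, $s\geq1$, where $\overline A$ is the augmentation ideal. As $B$ is connected, these layers have no cohomology below degree $i$. Hence $H^i(N)\to H^i(N\otimes_A\K)$ is injective. By adjunction, a retraction gives an $A$-linear map $N\to\Sigma^{-i}H^i(N)$ which is an isomorphism on $H^i$. Apply induction to its fibre.
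\end{proof}

\begin{lem}\label{lem:finite}
Let $Y$ be a connected space of finite type. Suppose that $M\in\LL(Y)$ is bounded below, that each $H_i(M)$ is nilpotent, and that each $H_i(Y;M)$ is finite dimensional. Then each $H_i(M)$ is unipotent.
\end{lem}

\begin{proof}
Assume this in degrees below $i$, and put $V=H_i(M)$. Let $J$ be the augmentation ideal of $\K\pi_1(Y)$. Since $\tau_{<i}M\in\thick(\K_Y)$, each $H_j(Y;\tau_{<i}M)$ is finite dimensional. Hence so is $H_i(Y;\tau_{\geq i}M)=V/JV$. Now $J^kV/J^{k+1}V$ is a quotient of $H_1(Y)^{\otimes k}\otimes V/JV$, and $J^kV=0$ for large $k$.
\end{proof}

We use two facts about a finitely generated nilpotent group $\pi$; see \cite[Chapters 10 and 11]{Pa}. First, $\K\pi$ is Noetherian. In particular $K(\pi,1)$ is of finite type and $H^*(\pi;-)$ commutes with directed unions. Second, $I$ has the Artin-Rees property: for a submodule $U$ of a finitely generated module $V$, one has $U\cap I^kV\subset IU$ for some $k$.

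\begin{lem}\label{lem:key}
Let $B$ be admissible.
\begin{enumerate}
\item $H_i(R)=\K\pi\otimes W_i$, where $W_i=H_i(\Omega\widetilde B)$ is unipotent under conjugation.
\item The counit $L\Gamma N\to N$ is an equivalence if $H_i(N)$ is torsion for all $i$ and zero for $i>0$.
\item $L\K$ is a retract of $R^\vee$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Apply Lemma \ref{lem:finite} to the local system $C_*(\widetilde B)$ on $K(\pi,1)$. It shows that each $H_j(\widetilde B)$ is unipotent. Conjugation on $\Omega\widetilde B$ is induced by the deck transformations, deformed to based maps. The Eilenberg-Moore spectral sequence of the simply-connected space $\widetilde B$ gives a natural finite filtration of $W_i$. Its layers are subquotients of finite sums of tensor products of the $H_j(\widetilde B)$, so they are unipotent.

(2) The assertion holds on $\thick(\K_B)$, and so for unipotent modules. For a $\K\pi$-module $V$ there is a spectral sequence
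\[
H^s(\pi;H^t(\widetilde B)\otimes V)\Longrightarrow H^{s+t}(B;V).
\]
It shows that $\Gamma$ commutes with directed unions of $\K\pi$-modules. As $L$ preserves colimits, the assertion holds for torsion modules, and hence for bounded $N$.

In general $N$ is the colimit of the $\tau_{\geq-k}N$. The functor $\Gamma$ preserves this colimit, because $\Gamma\tau_{<-k}N$ has homology only in degrees below $-k$.

(3) Let $E_0$ be the injective hull of the trivial $\K\pi$-module $\K$. If $V\subset E_0$ is finitely generated and contains $\K$, then $\K\cap I^kV=0$ for some $k$ by the Artin-Rees property. The extension is essential, so $I^kV=0$. Since $\K\pi/I^k$ is finite dimensional, $E_0$ is torsion.

By Brown representability there is $E\in\D(R)$ with a natural isomorphism
\[
\Hom(N,E)\cong\Hom_{\K\pi}(H_0(N),E_0).
\]
The module $R^\vee=b_*\K$ represents $N\mapsto H_0(N)^\vee=\Hom_{\K\pi}(H_0(N),(\K\pi)^\vee)$. As $E_0$ is a summand of $(\K\pi)^\vee$, the module $E$ is a retract of $R^\vee$.

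Taking for $N$ a shift of $R$ gives
\[
H_{-i}(E)=\Hom_{\K\pi}(H_i(R),E_0)=W_i^\vee\otimes E_0
\]
with the diagonal action. This is torsion by (1), and zero for $i<0$. So $L\Gamma E\simeq E$ by (2). Finally, $\Gamma E$ is a retract of $\Gamma R^\vee=\K$, and it is nonzero because $\Hom(\K_B,E)\neq0$. Hence $\Gamma E\simeq\K$ and $L\K\simeq E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nil} {\rm (1)}]
By \eqref{eq:easy} we may assume that $n=\level^\K_AC^*(X)$ is finite. Then $\dim H_*(X)<\infty$. Lemma \ref{lem:key} (3) shows that
\[
Q:=LC^*(X)=L\Gamma(M_f^\vee)\in\thick^n(R^\vee).
\]

(i) Here $M_f$ is compact. By naturality of the counit, $\e^\vee:\K_B\to M_f^\vee$ factors as $\K_B\simeq L\Gamma\K_B\to Q\to M_f^\vee$. Let
\[
\phi:\K_B\to N=\K_B/\K^{(n-1)}
\]
be the canonical map. It is a composite of $n$ ghosts, and so is $\phi^\vee$. Maps into shifts of $R^\vee$ are detected by homology. By induction on the number of layers, a composite of $n$ ghosts with target in $\thick^n(R^\vee)$ is therefore zero. Thus $N^\vee\to\K_B\to Q$ vanishes, and $(\phi\e)^\vee=0$.

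We claim that $\phi\e=0$. The evaluation map
\[
C_*(B;N^\vee\otimes M)\to\RHom(M,N)^\vee
\]
is an equivalence for $M=R$, hence for all compact $M$. Its dual identifies $\RHom(N^\vee,M^\vee)$ with $\RHom(M,N)^{\vee\vee}$. Under this identification $\psi\mapsto\psi^\vee$ is the canonical map into the double dual, which is injective on homology. This proves the claim.

Hence $\Ecat f\leq n-1$, and Theorem \ref{thm:cat} gives $\level^R_RM_f\leq n$.

(ii) By (i) it suffices to show that $M_f$ is compact. Lemma \ref{lem:finite} shows that each $H_i(F_f)$ is unipotent. So $M_f^\vee\simeq Q$ by Lemma \ref{lem:key} (2). For a $\K\pi$-module $V$, the complex $\RHom(V,R^\vee)=V^\vee$ lies in degree zero. Consequently
\[
C_*(B;V\otimes M_f)^\vee=\RHom(V,M_f^\vee)
\]
has homology in a finite range of degrees independent of $V$. That is, $M_f$ has finite Tor-amplitude over $R$.

The ring $H_0(R)$ is Noetherian, and each $H_i(R)$ is finitely generated over it by Lemma \ref{lem:key} (1). Over such a connective algebra, a bounded below module with finitely generated homology groups and finite Tor-amplitude is compact \cite[Propositions 7.2.4.17 and 7.2.4.23]{Lu}. This applies to $M_f$.

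(iii) Apply (ii) and Lemma \ref{lem:betti} to $\mathrm{id}_X$. They show that $\K_X$ is compact in $\LL(X)$. Since $f^*$ preserves colimits, $f_!$ preserves compact objects. So (i) applies.

The last assertion follows from Lemma \ref{lem:betti}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nil} {\rm (2)}]
In view of \eqref{eq:easy} and the description of $\thick(\K_B)$, only the following remains. Assuming that $f$ is $\K$-nilpotent and $P=\Phi M_f$ is compact, we must show that $\level^\K_RM_f\leq\level^A_AP$.

Put $\Psi(P')=(LP')^\vee$. Then $\Hom(M,\Psi P')\cong\Hom_A(P',\Phi M)$ and $\Psi A=\K_B$. The unit $P'\to\Phi\Psi P'$ is an equivalence for $P'=A$, hence for $P'=P$. By the triangle identity, $\Phi$ sends the other unit $\eta:M_f\to\Psi P$ to an equivalence. So the cofibre $C$ of $\eta$ satisfies $\RHom(C,\K_B)=0$.

Since $\Psi P\in\thick(\K_B)$, the module $C$ is bounded below and has nilpotent homology groups. If $C\neq0$, its lowest homology group maps onto $\K$. This gives a nonzero map from $C$ to a shift of $\K_B$, a contradiction. Thus $M_f\simeq\Psi P$, and the inequality follows.
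\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If (a) holds, then $I$ is nilpotent. So $B$ is admissible and every map into $B$ is $\K$-nilpotent. Theorem \ref{thm:nil} gives (b), (c) and (d).

Suppose that (a) fails. We first choose $g_1,g_2,\dots\in\pi$ such that
\begin{equation}\label{eq:prod}
(g_1-1)(g_2-1)\cdots(g_k-1)\neq0\quad\text{in }\K\pi\text{ for all }k.
\end{equation}
If $\pi$ is infinite, this can be done inductively: a nonzero $a\in\K\pi$ has finite support, so $ag=a$ for only finitely many $g$. If $\pi$ is finite, take every $g_k$ equal to one element $g$ of prime order different from $p$. The ring $\K\langle g\rangle$ is reduced, so \eqref{eq:prod} holds.

Let $j:Y\to B$ be surjective on fundamental groups, and lift $g_k$ to $h_k\in\pi_1(Y)$. Form
\[
Y'=\Bigl(Y\vee\bigvee_{k\geq1}S^2_k\Bigr)\cup\bigcup_{k\geq1}e^3_k .
\]
Here $e^3_k$ is attached along $\iota_k-(h_k-1)\iota_{k+1}$, where $\iota_k$ is the class of $S^2_k$. Collapsing the spheres kills these classes, so $Y'$ retracts onto $Y$. The cellular boundary of $e^3_k$ is $S_k^2$, so $H_*(Y',Y)=0$.

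The retraction makes $Y'$ a space over $B$, and the associated $R$-module splits as $M_j\oplus C$. The $\K\pi$-module $V=H_2(C)$ has generators $\iota_k$ and relations $\iota_k=(g_k-1)\iota_{k+1}$. It is the colimit of copies of $\K\pi$ under right multiplication by the $g_k-1$. Hence $V=IV$, and $V\neq0$ by \eqref{eq:prod}.

Let $X$ be the union along $Y$ of countably many copies of $Y'$, with the evident map $f$ to $B$. Then $Y\to X$ is a homology equivalence and
\[
M_f\simeq M_j\oplus\bigoplus_{\mathbb N}C.
\]
An infinite sum of nonzero objects is not compact, and $V$ is not nilpotent. Therefore
\[
\level^R_RM_f=\infty=\level^\K_RM_f .
\]

For $Y=B$ we have $C^*(X)\simeq A$, which has level one. So (c) fails.

Next give $B$, up to homotopy, a CW structure with one vertex. Let $Y$ be the $1$-skeleton together with a set of $2$-cells whose boundaries form a basis of the cellular $1$-boundaries over $\K$. Then $\pi_1(Y)\to\pi$ is onto, $H_1(Y)\cong H_1(B)$ and $H_2(Y)=0$. Thus $\dim H_*(X)<\infty$, and (d) fails. By Lemma \ref{lem:betti}, so does (b).
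\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cat}]
(1) The levels are finite and equal by Theorem \ref{thm:nil}. Let $c$ be Kahl's E-category, defined with base points. Forgetting base points gives $\Ecat f\leq c$, while $c\leq\level^R_RM_f-1$ by \cite[Theorem 2.7]{K2}. Theorem \ref{thm:cat} forces equality in both. For maps of simply-connected spaces $c=\Mcat f$ by \cite[Theorem 8.3]{Ka}. Over $\Q$, Hess's theorem \cite{He} gives $\Mcat X=\cat X_\Q$.

(2) Put $s=\Ecat(\mathrm{id}_B)$. The module $\K_B$ is compact of level $s+1$, and it is a retract of $\K^{(s)}$. Any $N$ is then a retract of $N\otimes\K^{(s)}$, which has $s+1$ free layers. Apply Lemma \ref{lem:ghost}.
\end{proof}

\section{Proofs of Theorems \ref{thm:PD} and \ref{thm:ghost}}

\begin{proof}[Proof of Theorem \ref{thm:PD}]
The algebra $N=f_*\K_X$ lies in $\thick(\K_B)$. The action of $\pi$ on the line $H^d(F_f)$ is nilpotent, hence trivial. So Postnikov truncation gives a map $N\to\Sigma^{-d}\K_B$. The pairing
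\[
N\otimes N\to N\to\Sigma^{-d}\K_B
\]
is perfect on stalks, and thus $N^\vee\simeq\Sigma^dN$.

Apply the symmetric monoidal equivalence $\Gamma$ on $\thick(\K_B)$. We find that $P=C^*(X)$ is compact, that its $A$-linear dual is $\Sigma^dP$, and that $P\otimes_AP\simeq C^*(X\times_BX)$. In particular, naturally in $P'\in\D(A)$,
\begin{equation}\label{eq:serre}
\Hom_A(P,P')\cong H^d(P'\otimes_AP).
\end{equation}

The spectral sequence converges to the exhaustive filtration of $H=H^*(P\otimes_AP)$ by the images $F_sH$ of $H^*(P^{(s)}\otimes_AP)$. If $P^{(s)}\to P$ has a section, then $F_sH=H$, and so $F_sH^d=H^d$. Conversely, if $F_sH^d=H^d$, then \eqref{eq:serre} shows that the identity of $P$ lifts to $P^{(s)}$. By Lemma \ref{lem:ghost}, the three conditions
\[
\level^A_AP\leq s+1,\qquad F_sH=H,\qquad F_sH^d=H^d
\]
are therefore equivalent. Together with Theorem \ref{thm:nil} (2), this proves both assertions.
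\end{proof}

Theorem \ref{thm:PD} applies to $*\to BG$, whose fibre is the closed orientable manifold $G$. Put $\ell(G)=e(*\to BG)$.

\begin{lem}\label{lem:hopf}
One has $\ell(G)\geq r$. If equality holds, then $H^*(BG)$ is a polynomial algebra.
\end{lem}

\begin{proof}
The assertions are unaffected by field extension, so let $\K$ be a prime field. The spectral sequence
\[
\Tor^{H^*(BG)}(\K,\K)\Longrightarrow H^*(G)
\]
is one of connected commutative Hopf algebras. Its column $0$ is $\K$, and the classes of positive degree in $F_1H^*(G)$ are those in the image of the cohomology suspension; see \cite{Sm}.

Grade $E_\infty^{-s,*}$ by total degree plus $2ms$, with $m>\dim G$. This single grading preserves parity and determines the bidegree. Borel's structure theorem \cite[Theorem 7.11]{MM} then gives an isomorphism of bigraded algebras
\[
E_\infty\cong\bigotimes_i\K[x_i]/(x_i^{h_i}),\qquad x_i\in E_\infty^{-s_i,*},\quad s_i\geq1,\quad h_i\geq2 .
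\]
When $p\neq2$, moreover, $h_i=2$ only if $x_i$ has odd total degree. Since $\prod_i h_i=\dim H^*(G)$,
\[
\ell(G)=\sum_i(h_i-1)s_i\geq\sum_i\log_2h_i=r .
\]

Equality forces $s_i=1$ and $h_i=2$ for all $i$. Representatives of the $x_i$ then form a simple system of transgressive generators of $H^*(G)$, of odd degrees if $p\neq2$. By Borel's transgression theorem \cite{Bo}, $H^*(BG)$ is polynomial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ghost}]
(1) The base of $\Delta_n$ is simply-connected and its fibre is $G^{\times(n-1)}$. Apply Theorem \ref{thm:PD} and Lemma \ref{lem:ghost}. They also show that $g_n+1$ is the $\K$-level of $M_{\Delta_n}$.

(2) The homotopy pullback of $\Delta_n$ along $BG^{\times(n-1)}\times *\to BG^{\times n}$ is a point. Restriction of local systems is exact and preserves the trivial module. Hence Theorem \ref{thm:PD} and the K\"unneth theorem for the spectral sequence give
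\begin{equation}\label{eq:lower}
g_n\geq\ell(G^{\times(n-1)})=(n-1)\ell(G).
\end{equation}
The lower bound follows from Lemma \ref{lem:hopf}.

Let $q_i:BG^{\times n}\to BG^{\times2}$ be the projection to the factors $i$ and $i+1$. The fibre product of the pullbacks of $\Delta_2$ along the $q_i$ is $\Delta_n$. Therefore
\[
M_{\Delta_n}\simeq\bigotimes_{i=1}^{n-1}q_i^*M_{\Delta_2}.
\]
Each factor is a retract of an object filtered with $g_2+1$ layers which are finite sums of shifts of the trivial module. The tensor product filtration has $(n-1)g_2+1$ such layers, so $g_n\leq(n-1)g_2$. The Postnikov filtration of $M_{\Delta_2}$, whose stalk is $C_*(G)$, gives $g_2\leq\dim G$.

(3) Let $H=H^*(BG)$ be polynomial on $m$ generators. Then $\Tor^H(\K,\K)$ is an exterior algebra on $m$ classes in column $-1$. The spectral sequence for $H^*(G)$ therefore collapses, and $r=m$. The Koszul resolution gives $\Tor_s^{H\otimes H}(H,H)=0$ for $s>m$. So $g_2\leq m$ by (1), and $g_n=(n-1)r$ by (2).

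If $H$ is not polynomial, the integer $\ell(G)$ exceeds $r$ by Lemma \ref{lem:hopf}. Now use \eqref{eq:lower}.
\end{proof}

\begin{ex}\label{ex:spin}
Let $G=Spin(10)$ and $\K=\F_2$. Then $\dim G=45$ and $r=6$. By Quillen \cite{Qu},
\[
H=H^*(BG)=\F_2[w_4,w_6,w_7,w_8,w_{10},z_{32}]/(w_7w_{10}).
\]
Theorem \ref{thm:ghost} (3) gives $g_n\geq7(n-1)$.

The minimal bimodule resolution of $H$ shows that $\Tor^{H\otimes H}(H,H)$ is a subquotient of $H\otimes\Tor^H(\K,\K)$. Since $H$ is a hypersurface, $\Tor^H(\K,\K)$ is the tensor product of an exterior algebra and a divided power algebra. The exterior generators lie in column $-1$ and have total degrees $3,5,6,7,9,31$. The divided power generator $\zeta$ lies in column $-2$ and has total degree $15$.

A monomial in a column $-s$ with $s\geq8$ contains $\gamma_k(\zeta)$ for some $k\geq1$, and at least $8-2k$ exterior generators. Its total degree is at least $76$, $51$, $53$ or $60$ according as $k=1$, $2$, $3$ or $k\geq4$. All these numbers exceed $45$. The last assertion of Theorem \ref{thm:PD} gives $g_2\leq7$, and so $g_n=7(n-1)$.
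\end{ex}

\section{Appendix: The hypotheses in Theorem \ref{thm:nil}}

In each example below $\K=\Q$, the source is a finite complex, exactly one of the three conditions for admissibility fails, and (D1) is false.

\begin{ex}
Let $f$ be the identity of the Klein bottle, whose fundamental group is not nilpotent. Its second cohomology with orientation coefficients is nonzero. A nonzero $\mathrm{Ext}^2$ class over $R\simeq\Q\pi$ is a composite of two ghosts, so the left-hand side of (D1) is at least $3$. The right-hand side is at most $2$ by Lemma \ref{lem:betti}.
\end{ex}

\begin{ex}
Let $f$ be the identity of ${\mathbb R}P^2$. The action of $\pi$ on $H_2(S^2)$ is not nilpotent. The twisted fundamental class is a nonzero ghost out of $\K_B$, so the left-hand side of (D1) is at least $2$. The right-hand side is $1$, since $A\simeq\Q$.
\end{ex}

\begin{ex}
Let $q$ be a quadratic form of infinite rank on a rational vector space $V$. Let $B$ be the homotopy fibre of the corresponding map $K(V,2)\to K(\Q,4)$. It is simply-connected, but not of finite type. Take $f:S^3\to B$ nonzero in $\pi_3(B)=\Q$. The associated spherical class $y\in H_2(R)$ is nonzero by the Cartan-Serre theorem, and $M_f$ is the cofibre of $y:\Sigma^2R\to R$. Since $y\neq0$, the augmentation of $M_f$ does not lift to $R$. So the left-hand side of (D1) is $2$.

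On the other hand, $H^3(B)=0$. The kernel of $H^2(B)\otimes H^2(B)\to H^4(B)$ consists of the antisymmetric tensors, because $q$ is not a finite sum of products of linear forms. Hence $H^2(\K\otimes_A\K)$ is spanned by products of classes of degree one. The images of these products in $H^2(\Omega B)$ vanish on the spherical class $y$.

The morphism $\Phi(y)$ is adjoint to the composite $L\K\to R^\vee\to\Sigma^{-2}R^\vee$, which is determined by this evaluation on $y$. Therefore $\Phi(y)=0$ and $C^*(S^3)\simeq\K\oplus\Sigma^{-3}\K$ in $\D(A)$. The right-hand side of (D1) is $1$.
\end{ex}

\end{document}
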